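\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{con}{Consequence}[section]
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\centerline{\Large\bf Joint local and occupation times of transient random walk:}
\medskip
\centerline{\Large\bf arbitrary finite sets and exact boundaries}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract}: For an irreducible transient random walk on $\Z^d$ we find the almost sure limit shape of the set of local time vectors seen at time $n$ on the translates of an arbitrary finite set. No symmetry or moment condition is imposed. For $d\ge3$ we give necessary and sufficient series tests for vectors of local or occupation times to appear early, and to be missing late. This extends the theorems of Cs\'aki, F\"oldes and R\'ev\'esz on two neighboring points and on the unit ball, and replaces their error term $\ep\log n$ by the exact one.

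\section{Introduction and main results}

Let $X_1,X_2,\dots$ be i.i.d.\ random vectors in $\Z^d$, and put $S_0=0$, $S_n=X_1+\dots+X_n$. We assume throughout that the walk is irreducible, i.e.\ it reaches every lattice point with positive probability, and transient, i.e.
\[
\gamma:=\bp(S_n\ne0\text{ for all }n\ge1)>0 .
\]
For $d\ge3$ the second assumption follows from the first. The walk is called simple if $X_1$ is uniform on the unit vectors $\pm\mathbf e_1,\dots,\pm\mathbf e_d$. Local time, maximal local time and occupation time are denoted by
\[
\xi(z,n):=\#\{0<j\le n: S_j=z\},\qquad \xi(n):=\max_z\xi(z,n),\qquad \Xi(A,n):=\sum_{z\in A}\xi(z,n).
\]
We write $\log_2n=\log\log n$ and $\log_3n=\log\log\log n$.

\head{Theorem A} (Erd\H os and Taylor \cite{ET}) \textit{For the simple walk in $d\ge3$,}
\[
\lim_{n\to\infty}\frac{\xi(n)}{\log n}=\lambda:=-\frac1{\log(1-\gamma)}\qquad\text{a.s.}
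\]

Bounds with error terms of order $\log_2n$ were given by R\'ev\'esz \cite{R}. By \cite{heavy}, all values up to $\lambda(\log n-(2+\ep)\log_2n)$ eventually occur as local times. Recently Li and Zheng \cite{LZ1,LZ2} found sharp asymptotics for both tails of $\xi(n)$ for the simple walk. For a single set the first order behavior is also known.

\head{Theorem B} (Cs\'aki, F\"oldes, R\'ev\'esz, Rosen and Shi \cite{five}) \textit{Consider the simple walk in $d\ge3$, with Green function $G(x)=\sum_{n\ge0}\bp(S_n=x)$. If $A$ is finite and $\Lambda_A$ is the largest eigenvalue of $G_A=(G(b-a))_{a,b\in A}$, then}
\[
\lim_{n\to\infty}\frac{\max_z\Xi(z+A,n)}{\log n}=-\frac1{\log(1-1/\Lambda_A)}\qquad\text{a.s.}
\]

The joint behavior of two such quantities was studied in \cite{joint}. Put $\alpha=(1-\gamma)/(2-\gamma)$ and
\[
g(x,y)=x\log x+y\log y-(x+y)\log(\alpha(x+y)),\qquad \mathcal B=\{x,y\ge0: g(x,y)\le1\}.
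\]

\head{Theorem C} (Cs\'aki, F\"oldes and R\'ev\'esz \cite{joint}) \textit{Consider the simple walk in $d\ge4$, and let $\ep>0$. Almost surely, for all large $n$, the pairs $(\xi(z,n),\xi(z+\mathbf e_1,n))$, $z\in\Z^d$,}
\begin{itemize}
\item[(i)] \textit{all belong to $((1+\ep)\log n)\mathcal B$,}
\item[(ii)] \textit{include every lattice point of $((1-\ep)\log n)\mathcal B$.}
\end{itemize}

The same paper treats the local time of a point together with the occupation time of the unit sphere around it. For $d=3$ it proves (ii), but (i) only for the total local times $\xi(\cdot,\infty)$. Later work covers a point and its two neighbors for the asymmetric Bernoulli walk \cite{asym}, and the surroundings of points with nearly maximal local time \cite{around}. These proofs rest on explicit joint distributions. The problem for general sets is raised in \cite{joint} and again in \cite{asym}.

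Three questions thus arise. Is Theorem C true for $d=3$? What replaces $\mathcal B$ for other sets and other walks? And what is the true size of the error $\ep\log n$? We answer all three.

Let $A_1,\dots,A_r\subset\Z^d$ be fixed finite sets with linearly independent indicator functions. Let $A$ be their union and $m=\#A$. Define
\[
V(z,n):=(\Xi(z+A_1,n),\dots,\Xi(z+A_r,n)),\qquad \cR_n:=\{V(z,n):z\in\Z^d\}.
\]
If all the $A_i$ are single points, we speak of the \emph{local time case}. Then $r=m$, and we index coordinates by the points of $A$. The norm $|\cdot|$ is always the $\ell^1$ norm.

Let $\bp_x$ refer to the walk started at $x$, and $\bp_x^*$ to the reversed walk, with steps $-X_i$. With $T_A=\min\{j\ge1:S_j\in A\}$, put for $a,b\in A$
\[
Q(a,b)=\bp_a(T_A<\infty,\ S_{T_A}=b),\qquad \sigma(a)=\bp_a(T_A=\infty),\qquad \sigma^*(a)=\bp^*_a(T_A=\infty).
\]
These are determined by the Green function: $\mathrm{Id}-Q=G_A^{-1}$, and $\sigma$, $\sigma^*$ are the row and column sums of $G_A^{-1}$.

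A \emph{word} is a sequence $w=(a_1,\dots,a_\ell)$, $\ell\ge1$, of points of $A$ such that $Q(w):=\prod_{i<\ell}Q(a_i,a_{i+1})>0$. The \emph{word of $z$ on a time interval $J$} lists, in order, those values $S_j-z$, $j\in J$, which lie in $A$. Let $v(w)$ be the vector whose $i$-th coordinate is the number of letters of $w$ lying in $A_i$. Define
\begin{equation}
\nu(w):=\sigma^*(a_1)Q(w)\sigma(a_\ell),\qquad \mu(k):=\sum_{w:\,v(w)=k}\nu(w).
\end{equation}
Thus $\mu(k)$ is the mean number, per unit time, of translates whose final vector is $k$. We call $w$ \emph{proper} if $\nu(w)>0$, and $k$ \emph{admissible} if $\mu(k)>0$.

A \emph{flow} is a nonnegative function $F$ on the pairs $(a,b)$ with $Q(a,b)>0$. Put $F^+(a)=\sum_bF(a,b)$, $F^-(a)=\sum_bF(b,a)$ and
\begin{equation}
H(F):=\sum_{a,b}F(a,b)\log\frac{F(a,b)}{F^+(a)Q(a,b)},\qquad I(x):=\min\{H(F):F^+=F^-=x\},
\end{equation}
where $\min\emptyset=\infty$. This $I$ is the Donsker--Varadhan functional \cite{DV} of the kernel $Q$. The limit shape is the compact convex set
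\[
\cK:=\{x\in\mathbb R^A: I(x)\le1\}.
\]

\begin{theorem}\label{shape}
Let $d\ge1$ and consider the local time case. There is a constant $C$ such that for each $\ep\in(0,1)$, almost surely for all large $n$,
\begin{itemize}
\item[\rm(i)] every point of $\cR_n$ is within distance $m$ of $(\log n+C\log_2n)\cK$, and belongs to this set if the walk is symmetric;
\item[\rm(ii)] for every admissible $k\in((1-\ep)\log n)\cK$ there is a $z$ with $V(z,n)=V(z,\infty)=k$.
\end{itemize}
Moreover, $\cR_n/\log n\to\cK$ almost surely in the Hausdorff metric.
\end{theorem}

Occupation times are linear functions of local times, so for general $A_1,\dots,A_r$ the limit shape is the corresponding linear image of $\cK$. For the simple walk and $A=\{0,\mathbf e_1\}$ we have $\cK=\mathcal B$, and all nonzero pairs of nonnegative integers are admissible (Section 7). Hence Theorem C holds for $d=3$.

Our main result gives the precise time at which the vectors appear.

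\begin{theorem}\label{law}
Let $d\ge3$, and let $A_1,\dots,A_r$ be as above. There are a constant $c>0$ and numbers $\rho(k)\in[c\mu(k),\mu(k)]$ such that for every choice of positive integers $t_k$, indexed by the admissible vectors $k$,
\begin{itemize}
\item[\rm(i)] $\bp(k\in\cR_{t_k}\text{ for infinitely many }k)$ is $0$ if $\sum_k\mu(k)t_k<\infty$, and $1$ otherwise;
\item[\rm(ii)] $\bp(k\notin\cR_{t_k}\text{ for infinitely many }k)$ is $0$ if $\sum_ke^{-\rho(k)t_k}<\infty$, and $1$ otherwise.
\end{itemize}
One can take $\rho=\mu$ in the local time case, and also for the simple walk when $r=2$, $A_1=\{0\}$ and $A_2$ is the unit sphere.
\end{theorem}

These are the criteria that would hold if the vectors arrived at independent exponential times with rates $\rho(k)$. No regularity of $t_k$ is required. For regular boundaries one series governs both sides.

\begin{theorem}\label{test}
Let $d\ge3$, and let $h$ be positive and nondecreasing on $[1,\infty)$, with $h(n)=O(\log n)$. Consider the statements
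\begin{itemize}
\item[\rm(i)] $n\mu(V(z,n))\ge e^{-h(n)}$ for every $z$ having a proper word on $[1,n]$;
\item[\rm(ii)] $\cR_n$ contains every admissible $k$ with $n\rho(k)\ge h(n)$.
\end{itemize}
If the series
\begin{equation}\label{series}
\sum_{n\ge2}\frac{(\log n)^{r-1}}n\,e^{-h(n)}
\end{equation}
converges, then almost surely both statements hold for all large $n$. If it diverges, then almost surely each of them fails for infinitely many $n$.
\end{theorem}

For example, $h(n)=r\log_2n+b\log_3n$ works if and only if $b>1$. In the setting of Theorem C we obtain the following constants.

\begin{con}\label{pair}
Consider the simple walk in $d\ge3$ and the local times on $A=\{0,\mathbf e_1\}$. Let $\overline g_n$ be the maximum of $g$ on $\cR_n$, and $\underline g_n$ its minimum over the pairs of nonnegative integers outside $\cR_n$. Then almost surely
\begin{align}
&\limsup_{n\to\infty}\frac{\overline g_n-\log n}{\log_2n}=\frac32,\label{pair1}\\
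&\liminf_{n\to\infty}\Big(\underline g_n-\log n+\frac12\log_2n+\log_3n\Big)=\log\theta,\label{pair2}
\end{align}
where
\[
\theta=\frac{(1-2\alpha)^2}{\alpha}\sqrt{\frac{\log(1/(2\alpha))}{2\pi}}.
\]
\end{con}

\head{Remark 1.1} If $\sigma$ and $\sigma^*$ are positive on $A$, then every word is proper. In general, the visited translates left out in Theorem \ref{test}(i) lie within a bounded distance of $S_1$ or $S_n$ (Lemma \ref{improper}). An example is the unit ball centered at the current position of the simple walk.

\head{Remark 1.2} Two restrictions in Theorems \ref{law} and \ref{test} are necessary. The theorems fail for some transient walks on the line, and for general sets $\rho$ cannot be replaced by $\mu$. Examples are given in Section 7.

\section{Preliminary facts and results}

The positive constants $c,C$ may change from line to line. They depend on the walk, on the sets, and on $\ep$ when it is present.

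From any starting point, the number of visits to a given site exceeds $j$ with probability at most $(1-\gamma)^j$. So the number of visits to $A$ has an exponential tail, and the sum of $Q(w)$ over words of length $\ell$ is at most $Ce^{-c\ell}$. If $v(w)=k$, then $|k|/r\le\ell\le|k|$. Since $Q,\sigma,\sigma^*$ take finitely many values, we get
\begin{align}
e^{-C|k|}\le\mu(k)&\le Ce^{-c|k|}&&\text{for admissible }k,\label{size}\\
Q(w)&\le C\nu(w)&&\text{for proper }w.\label{Qnu}
\end{align}
If the word of $z$ begins at time $j$ with the letter $a_1$, then $z=S_j-a_1$. Summing over $j$ and using the Markov property gives
\begin{equation}\label{first}
\bp(\text{for some $n\le t$, some $z$ has the word $w$ on }[1,n])\le tQ(w).
\end{equation}

Extend the walk to negative times by further independent steps. This does not affect $\xi$, $V$ or $\cR_n$. Let $\zeta(y)$ be the total number of visits of the two-sided walk to $y$. The \emph{complete word} of $z$ is its word on the whole time axis. For each $j$, the expected number of $z$ whose complete word is $w$ and begins at time $j$ equals $\nu(w)$.

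For proper $w$, let $\bp^w$ be the law of the two-sided walk with $S_0=a_1$, given that the complete word of the origin is $w$ and begins at time $0$. Under $\bp^w$ the path consists of $\ell+1$ independent \emph{pieces}: the past, which we read backwards, the $\ell-1$ excursions between visits to $A$, and the part after the last visit. For the simple walk, $\sum_w\nu(w)\bp^w$ is the intensity measure of the interlacement trajectories hitting $A$ \cite{Sz}.

In the next three lemmas $d\ge3$. For every irreducible walk one has $\sup_x\bp(S_n=x)\le Cn^{-d/2}$ (Spitzer \cite[Section 7]{Sp}). Hence, for the walk and for its reversal,
\begin{equation}\label{late}
\sup_x\bp_x(S_j\in A\text{ for some }j\ge n)\le Cn^{-1/2},\qquad \lim_{|x|\to\infty}G(x)=0.
\end{equation}

\begin{lemma}\label{improper}
There is a finite set $\Delta$ such that almost surely, whenever $z$ has a word on $[1,n]$ which is not proper, $S_1-z\in\Delta$ or $S_n-z\in\Delta$.
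\end{lemma}

\pf Let $\Delta$ consist of the $y$ with $\bp_y(T_A=\infty)\bp_y^*(T_A=\infty)=0$. It is finite by (\ref{late}). If $S_n-z\notin\Delta$, then the path from the last visit to $z+A$ up to time $n$ can be continued, with positive probability, without another visit. So $\sigma(a_\ell)>0$. In the same way $S_1-z\notin\Delta$ gives $\sigma^*(a_1)>0$. $\Box$

\begin{lemma}\label{interval}
Let $w$ be a proper word of length $\ell$, and $J$ an interval of $t$ consecutive times. Let $N$ count the $z$ with word $w$ on $J$, and let $N^\circ$ count those among them for which $z+A$ is not visited outside $J$. Let $N'$ count the $z$ whose complete word is $w$ and begins in $J$. Then
\[
\be N'=t\nu(w),\qquad \be(N-N^\circ)\le C\sqrt t\,\nu(w),\qquad \be(N'-N^\circ)\le C\ell\sqrt t\,\nu(w).
\]
\end{lemma}

\pf Take $J=[1,t]$. The first identity was noted above. Consider a word on $J$ beginning at time $j$. A visit to $S_j-a_1+A$ before time $1$ has probability at most $Cj^{-1/2}$. Independently, the $\ell$ visits from time $j$ on spell $w$ with probability $Q(w)$. Sum over $j$ and use (\ref{Qnu}). Visits after time $t$ are treated by reversing time, which replaces $Q$ by its transpose. This proves the second relation.

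Finally, $\be(N'-N^\circ)=\nu(w)\be^w\min(\tau,t)$, where $\tau$ is the total duration of the $\ell-1$ excursions. By (\ref{late}), each of them lasts at least $n$ steps with probability at most $Cn^{-1/2}$. $\Box$

\medskip
Let $F_w(a,b)$ be the number of transitions from $a$ to $b$ in $w$. Let $\beta_y(a,b)$ be the mean number of visits to $y$ during $(0,T_A]$ of an excursion from $a$ conditioned to end at $b$. For a flow $F$ put
\[
\phi_F(y)=\sum_{a,b}F(a,b)\beta_y(a,b),\qquad \delta(y)=\max_{a,b}\beta_y(a,b).
\]
Since $\beta_y(a,b)\le G(y-a)/Q(a,b)$, we have
\begin{equation}\label{decay}
\phi_F(y)\le|F|\delta(y),\qquad \lim_{|y|\to\infty}\delta(y)=0.
\end{equation}
The next lemma adapts an idea of \cite{around}: many independent excursions make the surrounding local times almost deterministic.

\begin{lemma}\label{conc}
For each $\ep>0$ there is an $R_0$ such that for all proper words $w$ of length $\ell$, all $y$ and all $t\ge1$,
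\begin{gather}
\bp^w(|\zeta(y)-\phi_{F_w}(y)|>\ep\ell)\le Ce^{-c\ell},\label{conc1}\\
\bp^w(|S_j|>R_0\text{ and }\zeta(S_j)>\ep\ell\text{ for some }|j|\le t)\le Cte^{-c\ell}.\label{conc2}
\end{gather}
\end{lemma}

\pf For $y\in A$ we have $|\zeta(y)-\phi_{F_w}(y)|\le1$. Let $y\notin A$. Each piece is a walk conditioned on the place, or on the absence, of its next visit to $A$. Such conditioning preserves the Markov property and the probability of returning from $y$ to $y$ before hitting $A$. Hence, once a piece reaches $y$, its number of returns to $y$ is geometric with ratio at most $1-\gamma$, independently of its past. Thus $\zeta(y)$ is a sum of $\ell+1$ independent variables with uniformly exponential tails, and its mean is $\phi_{F_w}(y)+O(1)$. Bernstein's inequality gives (\ref{conc1}).

Choose $R_0$ so that $y\notin A$ and $\delta(y)\le\ep/2$ for $|y|>R_0$. For such $y$, condition on the event that the $i$-th piece reaches $y$ within its first $t$ steps. This changes the law of only one summand, which keeps its tail bound. So the conditional probability of $\zeta(y)>\ep\ell$ is at most $Ce^{-c\ell}$. The probabilities of the conditioning events, summed over $y$ and $i$, give at most $(\ell+1)t$. This proves (\ref{conc2}). $\Box$

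\medskip
The last lemma of this section will give the divergent halves of our tests.

\begin{lemma}\label{sets}
Let $U_1,U_2,\dots$ be i.i.d.\ random subsets of a finite set, with $\#U_i\le M$ and $q_k:=\bp(k\in U_1)\le1/2$. For integers $n_k\ge0$ put $E_k=\{k\in U_1\cup\dots\cup U_{n_k}\}$. Then, with $c$ depending only on $M$,
\[
\bp\Big(\bigcup_kE_k\Big)\ge c\min\Big(1,\sum_kn_kq_k\Big),\qquad
\bp\Big(\bigcup_kE_k^c\Big)\ge c\min\Big(1,\sum_k\bp(E_k^c)\Big).
\]
\end{lemma}

\pf The events that $U_i$ contains some $k$ with $n_k\ge i$ are independent, and their probabilities sum to at least $M^{-1}\sum_kn_kq_k$. This gives the first inequality.

Put $h_k=-\log\bp(E_k^c)\ge n_kq_k$, $\Sigma=\sum_ke^{-h_k}$ and $q_{kl}=\bp(k,l\in U_1)$. We have
\[
1-q_k-q_l+q_{kl}\le(1-q_k)(1-q_l)(1+4q_{kl}),\qquad \sum_lq_{kl}\le Mq_k.
\]
So, with $u_{kl}=4n_kq_{kl}$,
\[
\bp(E_l^c\mid E_k^c)\le e^{-h_l+u_{kl}},\qquad \sum_lu_{kl}\le4Mh_k .
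\]
Fix $k$ and sum these conditional probabilities over the $l$ with $h_l\ge h_k$. The terms with $u_{kl}\le1$ contribute at most $e\Sigma$. There are at most $4Mh_k$ terms with $1<u_{kl}\le h_k/2$, each at most $e^{-h_k/2}$, so they contribute at most $4M$. At most $8M$ terms remain. Therefore the number of events $E_k^c$ that occur has mean $\Sigma$ and second moment at most $2\Sigma(e\Sigma+12M)$. The Cauchy--Schwarz inequality completes the proof. $\Box$

\section{The basic estimates}

Here $d\ge1$. In Lemmas \ref{cone}--\ref{rate} we are in the local time case. Let $\cC=\{x:I(x)<\infty\}$, which is a polyhedral cone, and write $\kk=2+|k|$. A flow with $F^+=F^-$ is called a circulation.

\begin{lemma}\label{cone}
The function $I$ is convex and homogeneous, and $c|x|\le I(x)\le C|x|$ on $\cC$. The set $\cK$ is compact and convex, and $\cC$ has nonempty interior. There is a $k_0$ such that all lattice points of $k_0+\cC$ are admissible.
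\end{lemma}

\pf The function $H$ is continuous, convex and homogeneous. As $Q$ is substochastic, the log-sum inequality gives $H\ge0$, with equality only if $F(a,b)=F^+(a)Q(a,b)$ for all $a,b$. For a circulation this implies $F^+Q=F^+$, so $F=0$, because $Q^n\to0$. The assertions on $I$ and $\cK$ follow by compactness.

Let $f\ne0$ count the visits of some closed path of positive probability. Every translate of this path induces a circulation on $A$, so $(f(a-z))_{a\in A}\in\cC$ for all $z$. If $\psi$ is orthogonal to $\cC$, then $\sum_a\psi(a)f(a-z)=0$ for all $z$. A product of nonzero Laurent polynomials is nonzero, so $\psi=0$. Hence $\cC$ has nonempty interior.

The matrix $Q$ is irreducible, and neither $\sigma$ nor $\sigma^*$ vanishes identically. So some proper word $w_0$ contains every letter. Put $k_0=v(w_0)$. If $x$ is a lattice point of $\cC$, the integrality theorem for transportation problems gives an integer circulation with $F^\pm=x$. Decompose it into cycles and insert these in $w_0$. The result is a proper word with vector $k_0+x$. $\Box$

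\medskip
To produce a given vector exactly, we must round a flow without disconnecting it. We use the sign-compatible decomposition known from integer programming, cf.\ \cite{CGST}.

\begin{lemma}\label{round}
For any flows $F_0,F_1$ there is a flow $F$ such that $F^\pm=F_0^\pm$, the difference $F-F_0$ is integer valued, $F>0$ wherever $F_0>0$, and
\[
|F-F_1|\le C(1+|F_1^+-F_0^+|+|F_1^--F_0^-|).
\]
\end{lemma}

\pf For a signed flow $D$ write $\partial D=(D^+,D^-)$. The graph of $\partial$ meets each closed orthant in a rational polyhedral cone, which is generated by finitely many integer vectors. Hence
\[
(F_1-F_0,\ \partial(F_1-F_0))=\sum_is_i(D_i,\partial D_i),\qquad s_i>0,
\]
where the $D_i$ are distinct members of a fixed finite set of integer vectors, and there is no cancellation in any coordinate. If $\partial D_i\ne0$, then $s_i\le|\partial(F_1-F_0)|$. Put
\[
F=F_0+\sum_{i:\,\partial D_i=0}(\lceil s_i\rceil-1)D_i .
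\]
The marginals, the integrality and the distance bound are as required. Each $s_i$ has been replaced by a strictly smaller nonnegative number. Hence $F\ge F_0$ where $F_1\ge F_0$, and $F>F_1\ge0$ elsewhere. $\Box$

\begin{lemma}\label{rate}
\begin{itemize}
\item[\rm(i)] For every flow $F$ we have $\sum_{w:\,F_w=F}Q(w)\le me^{-H(F)}$.
\item[\rm(ii)] If $k$ is admissible and the flow $F_1$ satisfies $|F_1^\pm-k|\le1$, then $\mu(k)\ge\kk^{-C}e^{-H(F_1)}$. In particular, $\mu(k)\ge\kk^{-C}e^{-I(k)}$.
\item[\rm(iii)] Let $k$ be the vector of some word, and let $\hat k$ be a point of $\cC$ nearest to $k$. Then $|k-\hat k|\le m$ and $\sum_{w:\,v(w)=k}Q(w)\le\kk^Ce^{-I(\hat k)}$.
\end{itemize}
\end{lemma}

\pf (i) Given its first letter, a word with flow $F$ has probability $Q(w)e^{H(F)}$ for the Markov chain with transition probabilities $F(a,b)/F^+(a)$.

For (ii) and (iii), note that a bounded change in a flow of size $O(\kk)$ changes $H$ by $O(\log\kk)$.

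(ii) Take a proper $w_0$ with $v(w_0)=k$, and apply Lemma \ref{round} with $F_0=F_{w_0}$. We get an integer flow $F$ with $|F-F_1|\le C$. As a directed multigraph, $F$ has the same degrees as $F_0$ and its support contains that of $F_0$. So it is connected, apart from isolated vertices. By Euler's theorem, $F=F_{w_1}$ for a word $w_1$ with the same vector and the same first and last letters as $w_0$.

We count such words by the classical last exit argument, cf.\ \cite{W}. For each letter list its successors in $w_1$. Keep the last entry of every list and permute the others arbitrarily. Then follow the lists, starting from the first letter. By counting degrees, this procedure stops at the last letter of $w_1$, having used all edges into it. An unfinished list has its last entry unused, and so the list of that entry is unfinished too. The last entries lead to the last letter, so all lists must be exhausted. We obtain at least
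\[
\prod_{a:\,F^+(a)>0}\frac{(F^+(a)-1)!}{\prod_bF(a,b)!}
\]
proper words with flow $F$ and vector $k$. Stirling's formula gives $\mu(k)\ge\kk^{-C}e^{-H(F)}$, and (ii) follows.

(iii) Let $v(w)=k$. Erasing the loops of $w$ leaves at most $m$ letters, and the erased loops form a circulation. So $|k-\hat k|\le m$. Apply Lemma \ref{round} to a circulation $F_0$ with marginals $\hat k$ and to $F_1=F_w$. This gives $I(\hat k)\le H(F_w)+C\log\kk$. There are at most $\kk^{m^2}$ possible flows $F_w$, so (i) applies. $\Box$

\medskip
We return to general sets. Call the family $A_1,\dots,A_r$ \emph{rigid} if there are flows $F_k$ with $|F_k|\le|k|$ such that for each $\ep>0$ and all admissible $k$,
\begin{equation}\label{rigid}
\sum\{\nu(w):\ v(w)=k,\ |F_w-F_k|>\ep|k|\}\le C\mu(k)e^{-c|k|}.
\end{equation}

\begin{lemma}\label{rig}
Every family of single points is rigid. For the simple walk, so is the pair formed by the origin and the unit sphere.
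\end{lemma}

\pf In the first case let $F_k$ minimize $H$ among the flows of words with vector $k$. Let $F$ be another such flow, and $F_1=(F+F_k)/2$. Write
\[
H(F)=\sum F\log F-\sum F\log Q-\sum F^+\log F^+.
\]
For each of the three flows, the last sum is $\sum_ak_a\log k_a+O(\log\kk)$. Also $(s\log s)''\ge1/|k|$ on $(0,|k|]$. Therefore
\[
H(F_1)\le H(F)-c|F-F_k|^2/|k|+C\log\kk .
\]
By Lemma \ref{rate}(i) and (ii), the words with flow $F$ have total weight at most $\kk^C\mu(k)\exp(-c|F-F_k|^2/|k|)$. Summing over $F$ gives (\ref{rigid}).

In the second case a proper word begins and ends on the sphere, where $\sigma=\sigma^*$ is constant. Fix $k$ and the positions of the letter $0$, and normalize the weights $\nu$. The letters on the sphere then form a Markov chain with uniform initial law. Its transition matrix is uniform across a letter $0$, and otherwise it is the normalized restriction of $Q$ to the sphere. Both matrices are doubly stochastic, so the mean of $F_w$ depends only on $k$. Call it $F_k$. Both matrices have positive entries, so the chain forgets its state at a geometric rate. The martingale obtained from $F_w$ by revealing the letters one by one thus has bounded increments. Azuma's inequality gives (\ref{rigid}). $\Box$

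\begin{lemma}\label{compare}
Let $h$ be as in Theorem \ref{test}, and suppose that $c|k|\le\log t_k\le C|k|$ for all but finitely many admissible $k$. Then $\sum_ke^{-h(t_k)}$ converges if and only if {\rm(\ref{series})} does.
\end{lemma}

\pf By Lemma \ref{cone}, the number of admissible local time vectors on $A$ of norm at most $L$ is of order $L^m$. The linear map from local to occupation times has rank $r$, so each fiber contains $O(L^{m-r})$ of them. Thus the number of admissible $k$ with $|k|\le L$ is of order $L^r$. For a large constant $K$, the number with $K^s\le|k|<K^{s+1}$ is then of order $K^{rs}$. By monotonicity of $h$, for any $b>0$ the series $\sum_k\exp(-h(e^{b|k|}))$ converges if and only if $\int^\infty u^{r-1}\exp(-h(e^u))\,du$ does. The latter condition is equivalent to the convergence of (\ref{series}). $\Box$

\section{Reduction to independent blocks}

Let $d\ge3$. Cutting the path into blocks is a standard device for the maximal local time, see e.g.\ \cite{LZ1}. The new difficulty is that one stretch of the path can create several rare vectors at once.

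Let $L=2^s$, and let $\cI_L$ be the set of admissible $k$ with $L\le|k|<2L$. With constants $R$ and $\eta>0$ to be chosen, put $B=\lfloor e^{\eta L}\rfloor$ and $J_i=(iB,(i+1)B]$. We say that $z$ is a \emph{carrier} of $k\in\cI_L$ in the block $J_i$ if its word $w$ on $J_i$ is proper and $v(w)=k$. The carrier is \emph{clean} if $z+A$ is not visited outside $J_i$. A block is \emph{crowded} if it has two carriers, of any vectors in $\cI_L$, at distance greater than $R$.

Let $U_i$ be empty if $J_i$ is crowded, and otherwise let it be the set of vectors carried in $J_i$. The sets $U_i$ are i.i.d.\ and have at most $M=(2R+1)^d$ elements. Put $q_k=\bp(k\in U_1)$, and let $N_k$ be the number of carriers of $k$ in $J_1$.

\begin{lemma}\label{block}
One can choose $R$ and $\eta$ so that for $k\in\cI_L$,
\begin{equation}\label{crowd}
B\mu(k)\le Ce^{-cL},\qquad \be(N_k;\ J_1\text{ is crowded})\le Ce^{-cL}B\mu(k).
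\end{equation}
Moreover,
\begin{equation}\label{qk}
q_k=B\rho(k)(1+O(e^{-cL}))
\end{equation}
for some $\rho(k)\in[c\mu(k),\mu(k)]$. For a rigid family this holds with $\rho=\mu$.
\end{lemma}

\pf By Lemma \ref{interval}, $\be N_k=B\mu(k)(1+O(LB^{-1/2}))$, and the expected number of carriers of $k$ that are not clean is $O(B^{1/2}\mu(k))$.

In a crowded block, every carrier $z$ is at distance greater than $R/2$ from another carrier $z'$. Some point of $z'+A$ is visited at least $L/(rm)$ times in the block, while the word of $z$ has length in $[L/r,2L)$. Apply (\ref{conc2}) with $\ep=1/(2rm)$ and $t=B$, and take $R/2>R_0+\max_{a\in A}|a|$. The clean carriers then contribute at most $B\mu(k)\cdot CBe^{-c_1L}$ to the expectation in (\ref{crowd}), where $c_1$ does not depend on $\eta$. By (\ref{size}), a small $\eta$ gives both parts of (\ref{crowd}). Now
\[
M^{-1}\be(N_k;\ J_1\text{ is not crowded})\le q_k\le\be N_k .
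\]
So (\ref{qk}) holds with $\rho(k)=\min(\mu(k),q_k/B)$ for large $L$. For the finitely many remaining $k$ put $\rho(k)=\mu(k)$.

Suppose that the family is rigid, and write $\phi=\phi_{F_k}$. By (\ref{decay}) we can fix an integer $j\ge1$ with $\delta(a+ju)\le1/(2rm)$ for all $a\in A$ and all nonzero $u\in\Z^d$. Fix $0<\ep<1/(2rm(2j+1))$. Call a clean carrier $z$ of $k$ \emph{typical} if
\[
|\zeta(z+a+iu)-\phi(a+iu)|\le\ep|k|\qquad\text{for }a\in A,\ |u|\le R,\ 0\le i\le j.
\]
By (\ref{rigid}) and (\ref{conc1}), the expected number of clean carriers of $k$ that are not typical is $O(e^{-cL}B\mu(k))$.

Assume that $z$ and $z+u$ are both typical carriers of $k$, with $0<|u|\le R$. For $i<j$, the number $\zeta(z+a+(i+1)u)$ is within $\ep|k|$ of both $\phi(a+(i+1)u)$ and $\phi(a+iu)$. Choosing $a\in A$ with $\zeta(z+a)\ge|k|/(rm)$, we get
\[
\phi(a+ju)\ge\frac{|k|}{rm}-(2j+1)\ep|k|>\frac{|k|}{2rm}.
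\]
This contradicts (\ref{decay}) and the choice of $j$. So a block that is not crowded has at most one typical carrier of $k$. It follows that $q_k\ge B\mu(k)(1-Ce^{-cL})$. $\Box$

\medskip
Together with Lemma \ref{rig}, this defines the numbers $\rho(k)$ of Theorem \ref{law}. Let $\Gamma_k(t)$ be the event that some $z$ has a proper complete word with vector $k$, all of whose visits occur in $[1,t]$. On this event $k\in\cR_n$ for all $n\ge t$. Given $t_k$, define for $k\in\cI_L$
\[
n_k=\max(\lfloor t_k/B\rfloor-1,0),\qquad E_k=\{k\in U_1\cup\dots\cup U_{n_k}\}.
\]

\begin{lemma}\label{same}
Suppose that
\begin{equation}\label{trunc}
t_k\le\bar t_k:=\lceil|k|/\mu(k)\rceil .
\end{equation}
Then the events $\{k\in\cR_{t_k}\}$, $\Gamma_k(t_k)$ and $E_k$ differ on a set of probability $O(e^{-c|k|})$. Hence almost surely they agree for all but finitely many $k$. Moreover, as $|k|\to\infty$,
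\begin{equation}\label{asym}
n_kq_k=\rho(k)t_k+O(e^{-c|k|}),\qquad \bp(E_k^c)\sim e^{-\rho(k)t_k}.
\end{equation}
\end{lemma}

\pf Note that $t_k\mu(k)\le CL$. Suppose that $V(z,t_k)=k$ but $\Gamma_k(t_k)$ fails. If the word of $z$ on $[1,t_k]$ is not proper, then by Lemma \ref{improper} one of boundedly many translates of $A$ near $S_1$ or $S_{t_k}$ is visited at least $L/r$ times. This has probability $O(e^{-cL})$, as we see by running the walk forwards from time $1$ or backwards from time $t_k$. By Lemma \ref{interval}, the case of a proper word has probability at most $C\sqrt{t_k}\,\mu(k)\le C\sqrt{L\mu(k)}$.

If $E_k$ occurs without $\Gamma_k(t_k)$, then one of $J_1,\dots,J_{n_k}$ has a carrier of $k$ that is not clean. This has probability $O(n_kB^{1/2}\mu(k))=O(LB^{-1/2})$.

If $\Gamma_k(t_k)$ occurs without $E_k$, consider the complete word in question. It begins at one of the at most $2B$ times of $[1,t_k]$ outside $J_1\cup\dots\cup J_{n_k}$, or it runs past the end of the block in which it begins, or that block is crowded. By Lemma \ref{interval} and (\ref{crowd}), the total probability is at most
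\[
2B\mu(k)+CL^2B^{-1/2}+CLe^{-cL}.
\]
All these bounds are exponentially small in $|k|$, hence summable over $k$. Finally, (\ref{asym}) follows from (\ref{crowd}), (\ref{qk}) and $\bp(E_k^c)=(1-q_k)^{n_k}$. $\Box$

\medskip
\emph{We may always assume {\rm(\ref{trunc})}.} Indeed, Lemma \ref{same} gives $\bp(\Gamma_k(\bar t_k)^c)\le Ce^{-c|k|}$. So replacing $t_k$ by $\min(t_k,\bar t_k)$ almost surely changes the occurrence of $\{k\in\cR_{t_k}\}$ and of $\Gamma_k(t_k)$ for finitely many $k$ only. It does not affect the convergence of either series in Theorem \ref{law}.

\begin{lemma}\label{div}
Assume {\rm(\ref{trunc})}. If $\sum_kn_kq_k=\infty$, then almost surely infinitely many $E_k$ occur. If $\sum_k\bp(E_k^c)=\infty$, then almost surely infinitely many $E_k$ fail.
\end{lemma}

\pf By (\ref{size}), the events $E_k$, $k\in\cI_L$, depend only on the steps $X_j$ with $\lfloor e^{\eta L}\rfloor<j\le e^{CL}$. Hence there is an $s_0$ such that these families are independent when $L=2^s$ and $s$ runs through the large members of a residue class modulo $s_0$. Choose a class along which the given series diverges. It still diverges if the contribution of each $\cI_L$ is truncated at $1$. Now apply Lemma \ref{sets} to each $\cI_L$, and then the second Borel--Cantelli lemma. $\Box$

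\section{Proofs of the theorems, parts (i)}

\noindent\textbf{Proof of Theorem \ref{shape}(i).}
For each vector $k$ of a word put $t_k=\kk^{-C_1}e^{I(\hat k)}$. If $C_1$ is large, then (\ref{first}) and Lemma \ref{rate}(iii) give
\[
\bp(k\in\cR_n\text{ for some }n\le t_k)\le\kk^{-m-1},
\]
which is summable over $k$. So almost surely, apart from finitely many $k$, the relation $k\in\cR_n$ implies $I(\hat k)\le\log n+C_1\log\kk$. As $I(\hat k)\ge c|k|-C$, this forces $|k|=O(\log n)$, and then $I(\hat k)\le\log n+C\log_2n$. The finitely many other vectors satisfy the same bound for large $n$. Since $|k-\hat k|\le m$, the first assertion follows.

For a symmetric walk it remains to show that $\cR_n\subset\cC$ for large $n$. Now $Q$ is symmetric, so the vector of two consecutive letters of a word lies in $\cC$. If $0\notin z+A$, then the walk reaches the first letter $a_1$ of the word of $z$ from outside $z+A$. By symmetry $Q(a_1,a_1)>0$, so the vector of the single letter $a_1$ lies in $\cC$. For the $m$ remaining $z$ and large $n$, the same is true of the last letter. Splitting the word into pairs and, if necessary, this single letter, we get $V(z,n)\in\cC$. $\Box$

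\head{Proof of Theorem \ref{law}(i).}
By (\ref{asym}), the series $\sum\mu(k)t_k$ and $\sum n_kq_k$ converge or diverge together. If they converge, then only finitely many $E_k$ occur, since $\bp(E_k)\le n_kq_k$. If they diverge, then infinitely many occur by Lemma \ref{div}. Lemma \ref{same} transfers both conclusions to $\{k\in\cR_{t_k}\}$ and to $\Gamma_k(t_k)$. $\Box$

\head{Proof of Theorem \ref{test}(i).}
Let $t_k$ be the largest $n$ with $n\mu(k)<e^{-h(n)}$. It exists for all but finitely many admissible $k$, and the others cannot violate (i). By (\ref{size}) and $h(n)=O(\log n)$, the number $\log t_k$ is of order $|k|$. Moreover,
\[
\tfrac12e^{-h(t_k+1)}\le\mu(k)t_k<e^{-h(t_k)}.
\]
By Lemma \ref{compare}, $\sum\mu(k)t_k$ converges if and only if (\ref{series}) does.

In the convergent case, (\ref{first}) and (\ref{Qnu}) show that almost surely only finitely many $k$ arise from a proper word on an interval $[1,n]$ with $n\le t_k$. So (i) fails only finitely often. In the divergent case, the preceding proof shows that infinitely many $\Gamma_k(t_k)$ occur. Each of them violates (i) at $n=t_k$. $\Box$

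\section{Proofs of the theorems, parts (ii)}

\noindent\textbf{Proof of Theorem \ref{shape}(ii).}
Here we have no rate of decay for the probability of a late return, so Section 4 does not apply. We condition on the coarse course of the walk and insert loops in disjoint regions. A different use of loop removal, for the lower tail of $\xi(n)$, appears in \cite{LZ2}.

Choose $\ep'>0$ with $\ep'|x|\le\ep I(x)/2$ on $\cC$. Let $\Omega=[-K,K)^d\cap\Z^d$ contain $A$, and let $Q_\Omega(a,b)$ be the part of $Q(a,b)$ coming from excursions that stay in $\Omega$. Fix the integer $K$ so large that $Q_\Omega\ge e^{-\ep'}Q$.

The sets $z+\Omega$, $z\in2K\Z^d$, will be called tiles. Cut the path $S_1,S_2,\dots$ into \emph{sojourns}, i.e.\ maximal stretches spent in one tile. The \emph{content} of the tile $z+\Omega$ is the finite list of its sojourns, shifted by $-z$. Its \emph{frame} is the list of their first and last points, shifted in the same way. The weight $W(\omega)$ of a content $\omega$ is the product of the probabilities of its steps.

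Let $\mathcal F$ be generated by the sequence of first and last points of all sojourns. Given $\mathcal F$, the sojourns are independent by the Markov property. Each is a path in its tile with the prescribed endpoints, chosen with probability proportional to its weight. So the contents of different tiles are conditionally independent. For a tile with frame $f$, a content $\omega$ with this frame has conditional probability $W(\omega)/Z(f)$, where $Z(f)<\infty$.

Call a proper word \emph{basic} if it has no repeated letter. There are finitely many basic words. For each of them, say $u$, choose a list $\omega_u$ which under $\bp^u$ has positive probability of being the content of $\Omega$ for the two-sided path. Let $f_u$ be its frame. We claim that for some $c_2>0$, almost surely for all large $n$,
\begin{equation}\label{tiles}
\text{at least $c_2n$ tiles with frame $f_u$ have their last visit in }[1,n].
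\end{equation}
To see this, let $S_0$ for a moment be uniform on $\Omega$. Then $(S_i\bmod2K,\,X_i)_{i\in\Z}$ is a stationary irreducible Markov chain, hence ergodic. Consider the event that the tile of $S_j$ is visited only during $[j-s,j]$ and has content $\omega_u$. It is determined by this chain, and has positive probability for a suitable $s$. By Birkhoff's theorem it occurs for a set of $j$ of positive density. This remains true given $S_0=0$. Different $j$ give different tiles, and (\ref{tiles}) follows.

Let $k\in\cC$ be admissible. Chronological loop erasure turns a proper word into a basic one. So for some basic $u$, the words with vector $k$ and loop erasure $u$ have total $\nu$-weight at least $c\mu(k)$. Each such $w$ arises by inserting the erased loops at the letters of $u$. At the corresponding visits of $\omega_u$ to $A$, insert closed paths in $\Omega$ that spell these loops. This does not change the frame, and different choices of $w$ and of the paths give different contents. For a given $w$ their total weight is at least
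\[
W(\omega_u)\,e^{-\ep'|k|}\,Q(w)/Q(u).
\]
Therefore, given $\mathcal F$, the tiles $z+\Omega$ with frame $f_u$ satisfy $V(z,\infty)=k$ independently, each with probability at least
\[
ce^{-\ep'|k|}\mu(k)\ge p_k:=\kk^{-C}e^{-(1+\ep/2)I(k)},
\]
by Lemma \ref{rate}(ii).

Order these tiles by their last visits; this order is $\mathcal F$-measurable. The probability that none of the first $m_k=\lfloor c_2e^{(1+\ep)I(k)}\rfloor$ of them gives $k$ is at most $e^{-p_km_k}$. This is summable over $k$. So almost surely all but finitely many $k$ are given by one of their first $m_k$ tiles, and each remaining $k$ is given by some later tile. If $I(k)\le(1-\ep)\log n$, then $m_k\le c_2n$, and (\ref{tiles}) yields (ii).

It remains to prove the Hausdorff convergence. Fix $y\in\cC$ whose distance from the complement of $\cC$ exceeds $|k_0|+m$. For $\ep<1/2$ and $x\in((1-2\ep)\log n)\cK$, take a lattice point $k$ with $|k-x-y|\le m$. Both $k-x$ and $k-x-k_0$ lie in $\cC$. By Lemma \ref{cone}, $k$ is admissible and $I(k)\le I(x)+C$. So for large $n$, every such $x$ is within a bounded distance of $\cR_n$. Together with (i), this completes the proof. $\Box$

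\head{Proof of Theorem \ref{law}(ii).}
By (\ref{asym}), the series $\sum e^{-\rho(k)t_k}$ and $\sum\bp(E_k^c)$ converge or diverge together. Apply the Borel--Cantelli lemma in the first case and Lemma \ref{div} in the second, and then use Lemma \ref{same}. In the convergent case we also obtain that $\Gamma_k(t_k)$ occurs for all but finitely many $k$. $\Box$

\head{Proof of Theorem \ref{test}(ii).}
Let $t_k$ be the least $n$ with $n\rho(k)\ge h(n)$. Then $\log t_k$ is of order $|k|$, and
\[
h(t_k)\le\rho(k)t_k\le h(t_k)+\rho(k).
\]
By Lemma \ref{compare}, $\sum e^{-\rho(k)t_k}$ converges if and only if (\ref{series}) does. In the divergent case $k\notin\cR_{t_k}$ for infinitely many $k$, so (ii) fails infinitely often. In the convergent case all but finitely many $k$ belong to $\cR_n$ for every $n\ge t_k$. Each of the other admissible $k$ belongs to $\cR_n$ for all large $n$, since by the ergodic theorem every proper word occurs as a complete word with positive frequency. $\Box$

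\section{Further discussions}

\noindent\textbf{Two neighboring points: proof of Consequence \ref{pair}.}
By \cite[Lemma 2.1]{joint}, all four entries of $Q$ equal $\alpha$, and $\sigma=\sigma^*=1-2\alpha$. The minimum defining $I(x)$ is attained at $F(a,b)=x_ax_b/|x|$, so $I=g$ and $\cK=\mathcal B$. For $k=(k_1,k_2)\ne0$, Stirling's formula gives
\[
\mu(k)=(1-2\alpha)^2\binom{|k|}{k_1}\alpha^{|k|-1}\asymp e^{-g(k)}\sqrt{\frac{|k|}{(k_1+1)(k_2+1)}},
\]
where $\asymp$ means that the ratio lies between two positive constants.

The square roots sum to order $\sqrt s$ over $|k|=s$. So for $t_k=\lceil e^{g(k)}|k|^{-b}\rceil$, the series $\sum\mu(k)t_k$ converges if and only if $b>3/2$. All words are proper, so (\ref{first}) and (\ref{Qnu}) give the upper bound in (\ref{pair1}). Theorem \ref{law}(i) gives the lower bound.

Next let $b>0$ and, for large $|k|$, take $t_k=\lceil b\,e^{g(k)}g(k)^{1/2}\log g(k)\rceil$. If both coordinates tend to infinity, then
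\[
\frac{\mu(k)t_k}{\log|k|}\sim b\,\frac{(1-2\alpha)^2}\alpha\sqrt{\frac{|k|\,g(k)}{2\pi k_1k_2}}\ \ge\ 2b\theta .
\]
Here we used $g(k)\ge|k|\log(1/(2\alpha))$ and $k_1k_2\le|k|^2/4$, both of which are equalities on the diagonal. If one coordinate stays bounded, the left side tends to infinity. So $\sum e^{-\mu(k)t_k}$ converges for $b\theta>1$. For $b\theta<1$ it diverges already in a narrow sector around the diagonal.

By Theorem \ref{law}(ii) and its proof, in the first case every $k$ missing at a large time $n$ has $t_k>n$. In the second case $k$ is missing at time $t_k$ infinitely often. Since
\[
g(k)=\log t_k-\tfrac12\log_2t_k-\log_3t_k-\log b+o(1),
\]
we obtain (\ref{pair2}) by letting $b\to1/\theta$. $\Box$

\head{A point and the unit sphere.}
For the simple walk in $d\ge3$ let $A_1=\{0\}$ and let $A_2$ be the unit sphere. The rows of $Q$ restricted to the sphere sum to $p=1-1/(2d(1-\gamma))$, see \cite[Lemma 2.3]{joint}. Hence
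\[
\mu(j,l+1)=2d\Big(1-p-\frac1{2d}\Big)^2\binom lj p^{\,l-j}(2d)^{-j},\qquad 0\le j\le l.
\]
Consider circulations with mass $x$ at the origin and mass $y$ on the sphere. By symmetry and the log-sum inequality, $H$ is smallest when $F(0,a)=F(a,0)=x/(2d)$ and $F(a,b)=(y-x)Q(a,b)/(2dp)$ for $a,b\in A_2$. So the image of $\cK$ is
\[
\mathcal D=\{y\ge x\ge0:\ x\log(2dx)+(y-x)\log((y-x)/p)-y\log y\le1\},
\]
the set found in \cite{joint}. Thus Theorem 1.3 of \cite{joint} also holds for $d=3$, and our Theorem \ref{test}, with $r=2$ and $\rho=\mu$, gives its exact form.

\head{One point.}
Here $\mu(k)=\gamma^2(1-\gamma)^{k-1}$. Theorem \ref{test}(i) gives, for every irreducible walk in $d\ge3$,
\[
\limsup_{n\to\infty}\frac{\xi(n)-\lambda\log n}{\log_2n}=\lambda\qquad\text{a.s.}
\]
For the simple walk, the one point case of our tests is close to the tail estimates of \cite{LZ1,LZ2}.

\head{In general $\rho$ cannot be replaced by $\mu$.}
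Take the simple walk in $d\ge3$. Let $P=\{0,\mathbf e_1\}$, let $P'$ be the set of neighbors of $P$ outside $P$, and let $u=10\mathbf e_1$. Put $A_1=P\cup(P+u)$ and $A_2=P'\cup(P'+u)$.

A proper word with vector $k=(j,2)$, $j\ge1$, enters one copy of $P$, makes $j$ visits there, and leaves. Under $\bp^w$ the path also avoids $(P\cup P')-u$ and $(P\cup P')+2u$ with probability bounded below, since only finitely many laws of the two infinite pieces occur. In that case one of the translates by $\pm u$ has the same vector. So a fixed proportion of the carriers come in pairs, and (\ref{qk}) gives $\rho(k)\le(1-c)\mu(k)$ for large $j$.

Take $t_k\sim(1+c)\log j/\mu(k)$ for these $k$, and $t_k=\bar t_k$ for the others. Then $\sum e^{-\mu(k)t_k}$ converges, while $\sum e^{-\rho(k)t_k}$ diverges.

\head{Transience alone does not give the sharp tests.}
Let $0<b<1$. Take a symmetric walk on $\Z$ with $\bp(X_1=0)\ge1/2$ and
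\[
\bp(X_1=x)\asymp(1+x^2)^{-1}\log^{1+b}(2+|x|).
\]
Its characteristic function $\varphi$ is nonnegative, and $1-\varphi(t)\asymp|t|\log^{1+b}(1/|t|)$ near $0$. So the walk is transient. Put $G_s=\sum_is^i\bp(S_i=0)$. For $s=1-1/n$ and large $n$,
\[
G_1-G_s=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(1-s)\varphi(t)\,dt}{(1-\varphi(t))(1-s\varphi(t))}\ \ge\ c\int_0^{n^{-2}}\frac{dt}{1-\varphi(t)}\ \ge\ \frac c{(\log n)^b}.
\]
The generating function of the first return time is $1-1/G_s$, and $1-1/G_1=1-\gamma$. Hence
\[
\bp(\xi(n)>j)\le ns^{-n}(1-1/G_s)^j\le Cn(1-\gamma)^j\exp(-cj(\log n)^{-b}).
\]
The Borel--Cantelli lemma along $n=2^i$ and monotonicity show that almost surely
\[
\xi(n)\le\lambda\log n-c(\log n)^{1-b}\qquad\text{for all large }n.
\]
So parts (ii) of Theorems \ref{law} and \ref{test} fail for this walk. As $b$ is arbitrary, the error $\ep\log n$ in Theorem \ref{shape}(ii) cannot be replaced, for all transient walks, by any fixed power of $\log n$ smaller than the first.

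\begin{thebibliography}{99}

\bibitem{CGST} Cook, W., Gerards, A.M.H., Schrijver, A. and Tardos, \'E.: Sensitivity theorems in integer linear programming. \textit{Math. Programming} \textbf{34} (1986), 251--264.

\bibitem{heavy} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: Heavy points of a $d$-dimensional simple random walk. arXiv:math/0504242.

\bibitem{joint} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: Joint asymptotic behavior of local and occupation times of random walk in higher dimension. arXiv:math/0511049.

\bibitem{around} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: On the behavior of random walk around heavy points. arXiv:math/0605221.

\bibitem{asym} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: On the local time of the asymmetric Bernoulli walk. arXiv:0802.0765.

\bibitem{five} Cs\'aki, E., F\"oldes, A., R\'ev\'esz, P., Rosen, J. and Shi, Z.: Frequently visited sets for random walks. \textit{Stochastic Process. Appl.} \textbf{115} (2005), 1503--1517.

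\bibitem{DV} Donsker, M.D. and Varadhan, S.R.S.: Asymptotic evaluation of certain Markov process expectations for large time, I. \textit{Comm. Pure Appl. Math.} \textbf{28} (1975), 1--47.

\bibitem{ET} Erd\H os, P. and Taylor, S.J.: Some problems concerning the structure of random walk paths. \textit{Acta Math. Acad. Sci. Hungar.} \textbf{11} (1960), 137--162.

\bibitem{LZ1} Li, X. and Zheng, Y.: Large deviations for maximum local time of simple random walk in dimensions $d\ge3$. arXiv:2604.10214.

\bibitem{LZ2} Li, X. and Zheng, Y.: Loop pruning and downward deviations for maximum local time of discrete-time simple random walks. arXiv:2605.16086.

\bibitem{R} R\'ev\'esz, P.: The maximum of the local time of a transient random walk. \textit{Studia Sci. Math. Hungar.} \textbf{41} (2004), 379--390.

\bibitem{Sp} Spitzer, F.: \textit{Principles of Random Walk}, 2nd ed. Springer, New York, 1976.

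\bibitem{Sz} Sznitman, A.-S.: Vacant set of random interlacements and percolation. \textit{Ann. of Math.} \textbf{171} (2010), 2039--2087.

\bibitem{W} Whittle, P.: Some distribution and moment formulae for the Markov chain. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{17} (1955), 235--242.

\end{thebibliography}
\end{document}
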